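\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\def\CC{{\mathcal{C}}}
\def\CM{{\mathcal{M}}}
\def\CN{{\mathcal{N}}}
\def\CW{{\mathcal{W}}}
\def\bD{{\mathbf D}}

\def\Proj{\operatorname{Proj}\nolimits}
\def\Hom{\operatorname{Hom}\nolimits}
\def\End{\operatorname{End}\nolimits}
\def\Ext{\operatorname{Ext}\nolimits}
\def\HHH{\operatorname{H}\nolimits}
\def\Tate{\widehat{\operatorname{H}}}
\def\stmod{\operatorname{{\bf stmod}}\nolimits}
\def\perf{\operatorname{{\bf perf}}\nolimits}

\title[Endomorphism ring of the trivial module]
{A K\"unneth formula for the endomorphism ring of the trivial module}
\author{Claude}
\date{Autonomous unpublished manuscript}

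\subjclass{20C20 (primary), 20J06, 18G80}

\begin{document}

\begin{abstract}
Let $G = H \times C$ be a product of finite group schemes over a field
$k$ of characteristic $p>0$, and localize the stable category of
$kG$-modules at the modules supported on the variety of $C$. We show
that the graded endomorphism ring of the trivial module becomes
$\Tate^*(H,k) \otimes \HHH^*(C,k)$. The proof consists of the K\"unneth
formula and one factorization lemma. Taking $C$ of order $p$ and passing
to degree zero gives a short proof of Carlson's theorem that, for
$p=2$, the endomorphism ring is the negative Tate cohomology ring of
$H$. For odd $p$ the answer is the same, except that the product of two
classes of odd degree is replaced by zero.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic $p>0$ and $G$ a finite group scheme
over $k$. A closed subset of $\Proj \HHH^*(G,k)$ determines a thick
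tensor ideal $\CM$ of the stable category $\stmod(kG)$, and hence a
Verdier localization $\CC = \stmod(kG)/\CM$. When the subset is the zero
locus of one class $\zeta$, the ring $\End_{\CC}(k)$ is found by
inverting $\zeta$ in cohomology and taking degree zero \cite{R2}.
Carlson \cite{C1} discovered that a subset of higher codimension can give
a ring of another kind. He takes $G = H \times C$ with
$kC \cong k[Z]/(Z^p)$, and for the subset he takes the point defined by
$C$. His main result \cite[Theorem 7.1]{C1} is that
\begin{equation} \label{eq:carlson}
\End_{\CC}(k) \ \cong \ \Tate^{\leq 0}(H,k).
\end{equation}
His proof builds two infinitely generated $kG$-modules from a projective
resolution over $kH$ and fits them into an exact sequence. It then finds
their supports by restricting to rank two, identifies them with
Rickard's idempotent modules, and multiplies endomorphisms by lifting to
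chain maps. The later papers \cite{C2, C3} rest on the same
construction.

Our purpose is to prove the theorem without any of these steps. We keep
track of all degrees at once, and show for an arbitrary finite group
scheme $C$ that
\[
\End^*_{\CC}(k) \ \cong \ \Tate^*(H,k) \otimes \HHH^*(C,k).
\]
In the derived category there is an evident ring homomorphism from the
right side to the left, so no product has to be computed. It is bijective
by the ordinary K\"unneth formula, once we know that the denominators of
fractions can be inflated from $H$. That is the content of
Lemma \ref{lem:factor}. If $kC \cong k[Z]/(Z^p)$, then $\HHH^n(C,k)$ has
dimension one for $n \geq 0$ and vanishes for $n<0$. So in degree zero
each nonpositive Tate cohomology group of $H$ appears exactly once.

The abstract of \cite{C1} announces \eqref{eq:carlson} for $p=2$, and in
that case we obtain it exactly as stated, for every $H$. The body of
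\cite{C1} allows any $p$, and for odd $p$ the statement needs a proviso,
because $\End_{\CC}(k)$ is commutative while Tate cohomology is graded
commutative. We determine the ring for every $H$ and every $p$. For odd
$p$, the result is that \eqref{eq:carlson} always holds additively, and
holds as an isomorphism of rings if and only if all products of two
classes of odd negative degree vanish. We do not know whether this
condition can fail (see Remark \ref{rem:odd}). Carlson later met the same
parity phenomenon in a different ring, the endomorphism ring of the
complementary idempotent module for an elementary abelian group
\cite[Section 5]{C3}.

The tools are not new. The complexes in Lemma \ref{lem:factor} are Koszul
objects, the derived form of tensor products of Carlson's modules
$L_\zeta$, and they are used in a similar way in \cite{R2} and
\cite{BIK}. Replacing an arbitrary denominator by a standard one is the
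method of the hypersurface case \cite{R2}, \cite[Proposition 5.3]{C1}.
In the background is Greenlees' view of Tate cohomology as a localization
away from the ideal of positive degree classes \cite{Gr}.


\section{Preliminaries} \label{sec:prelim}
This section fixes notation and lists the general facts that we quote.
Throughout, $k$ is a field of characteristic $p>0$, modules are finitely
generated, and $\otimes$ is taken over $k$.

For a finite group scheme $G$ over $k$, let $\bD(G)$ be the bounded
derived category of $kG$-modules, and put
\[
\Hom^*_G(X,Y) \ = \ \bigoplus_{n \in \mathbb{Z}} \Hom_{\bD(G)}(X,Y[n]).
\]
We omit shifts when composing homogeneous elements. A class $\zeta$ of
degree $d$ in $\HHH^*(G,k) = \Hom^*_G(k,k)$ acts on every complex $X$ by
the map $\zeta_X = \zeta \otimes 1_X$. The action is central, in the
sense that
\begin{equation} \label{eq:central}
\zeta_Y f \ = \ (-1)^{dn} f \zeta_X \qquad \text{ for } f \in \Hom^n_G(X,Y).
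\end{equation}

By the theorem of Friedlander and Suslin \cite[Theorem 1.1]{FS},
$\HHH^*(G,k)$ is a finitely generated algebra, and $\Hom^*_G(X,Y)$ is a
finitely generated module over it when $X$ and $Y$ are modules. Long
exact sequences extend this to all $X$ and $Y$ in $\bD(G)$. The support
variety $V_G(M)$ of a module $M$ is the closed subset of
$V_G(k) = \Proj \HHH^*(G,k)$ defined by the annihilator of
$\Ext^*_{kG}(M,M)$, that is, by the classes $\zeta$ with $\zeta_M = 0$.
It agrees with the variety defined by $\pi$-points
\cite[Theorem 3.6]{FP}.

A complex is perfect if it is isomorphic in $\bD(G)$ to a bounded complex
of projective modules. A minimal projective resolution shows that $X$ is
perfect if and only if $\Hom^*_G(X,S)$ has finite dimension for every
simple module $S$. Regarding a module as a complex gives an equivalence
of triangulated categories
\begin{equation} \label{eq:rickard}
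\stmod(kG) \ \simeq \ \bD(G)/\perf(G),
\end{equation}
where $\perf(G)$ is the subcategory of perfect complexes
\cite[Theorem 2.1]{R1}. The Tate cohomology ring $\Tate^*(G,k)$ is the
graded endomorphism ring of $k$ in this category. Being the graded
endomorphism ring of a tensor unit, it is graded commutative.

Finally, we use three properties of the Verdier localization at a thick
subcategory $\CN$ \cite[Section 2.1]{N}. Every morphism is a fraction
$s^{-1}f$, where the cone of $s$ is in $\CN$. Finitely many morphisms
with the same target have a common denominator $s$. A map becomes zero in
the localization if and only if it factors through an object of $\CN$.


\section{Torsion complexes} \label{sec:torsion}
From now on $G = H \times C$, where $H$ and $C$ are any finite group
schemes over $k$. Let $\CW$ be the image of $V_C(k)$ in $V_G(k)$, let
$\CM$ consist of the modules $M$ with $V_G(M) \subseteq \CW$, and let
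$\CC = \stmod(kG)/\CM$. Inflation along the two projections of $G$ is
exact and preserves tensor products. We use it, without further notation,
to regard objects and maps of $\bD(H)$ and $\bD(C)$ as lying in $\bD(G)$.

We need the K\"unneth formula in the following form. For $X$ in $\bD(H)$,
composition gives a bijection
\begin{equation} \label{eq:kunneth}
\Hom^*_H(k,X) \otimes \HHH^*(C,k) \ \longrightarrow \ \Hom^*_G(k,X),
\qquad a \otimes c \ \mapsto \ ac.
\end{equation}
Indeed, if $P_*$ and $Q_*$ are projective resolutions of $k$ over $kH$
and $kC$, then $P_* \otimes Q_*$ is one over $kG$, and
\[
\Hom_{kH}(P_*,X) \otimes \Hom_{kC}(Q_*,k) \ \cong \
\Hom_{kG}(P_* \otimes Q_*, X)
\]
as complexes. The resulting isomorphism on cohomology is the external
product, which up to sign is the composition in \eqref{eq:kunneth}.

Call a complex $N$ in $\bD(G)$ \emph{torsion} if $\zeta_N$ is nilpotent
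for every homogeneous $\zeta$ in $\HHH^{>0}(H,k)$. Let $\CN$ be the full
subcategory of torsion complexes.

\begin{lemma} \label{lem:torsion}
The subcategory $\CN$ is thick. It contains the perfect $kG$-complexes
and the inflations of the perfect $kH$-complexes. The equivalence
\eqref{eq:rickard} induces an equivalence $\CC \simeq \bD(G)/\CN$.
\end{lemma}

\begin{proof}
If $\zeta^m$ and $\zeta^n$ act as zero on two objects of a triangle, then
$\zeta^{m+n}$ acts as zero on the third by \eqref{eq:central}. So $\CN$
is thick. The graded endomorphism ring of a perfect complex vanishes in
large degrees. Applying this over $kG$ and over $kH$ gives the second
statement.

By \eqref{eq:kunneth} with $X = k$, restriction from $G$ to $C$ is
surjective on cohomology, with kernel generated by $\HHH^{>0}(H,k)$.
Hence $\CW$ is the zero locus of $\HHH^{>0}(H,k)$, and a module is in
$\CM$ exactly when it is torsion. Therefore $\CN/\perf(G)$ corresponds to
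$\CM$ under \eqref{eq:rickard}, and the two localizations agree.
\end{proof}

The next lemma is the heart of the matter.

\begin{lemma} \label{lem:factor}
Suppose that $N$ is in $\CN$ and $X$ is in $\bD(H)$. Every map
$f: N \to X$ in $\bD(G)$ factors through a map $u: P \to X$ of $\bD(H)$
in which $P$ is a perfect $kH$-complex.
\end{lemma}

\begin{proof}
Choose homogeneous generators of positive degree for the algebra
$\HHH^*(H,k)$, and let $\zeta_1, \dots, \zeta_r$ be powers of them that
act as zero on $N$. Starting from $X_0 = X$, form triangles in $\bD(H)$
\[
X_i \longrightarrow X_{i-1} \xrightarrow{\ \zeta_i \ }
X_{i-1}[\deg \zeta_i] \longrightarrow X_i[1], \qquad i = 1, \dots, r.
\]
Any map $g: N \to X_{i-1}$ in $\bD(G)$ satisfies
$\zeta_i g = g \zeta_i = 0$, so it lifts to $X_i$. Thus $f$ factors
through the composite $u: X_r \to X$.

It remains to see that $P = X_r$ is perfect over $kH$. Let $S$ be a
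simple $kH$-module. By the long exact sequence, $\Hom^*_H(X_i,S)$ is an
extension whose two ends are, up to shift, the kernel and the cokernel of
$\zeta_i$ on $\Hom^*_H(X_{i-1},S)$. By induction, it is annihilated by a
power of each of $\zeta_1, \dots, \zeta_i$. So the finitely generated
module $\Hom^*_H(P,S)$ is annihilated by a power of every generator of
$\HHH^*(H,k)$, and hence has finite dimension.
\end{proof}


\section{The endomorphism ring of the trivial module} \label{sec:endo}
We keep the notation of Section \ref{sec:torsion} and identify $\CC$ with
$\bD(G)/\CN$. By Lemma \ref{lem:torsion}, inflation induces an exact
functor $\bD(H)/\perf(H) \to \CC$, and so a ring homomorphism from
$\Tate^*(H,k)$ to $\End^*_{\CC}(k)$. Inflation also maps $\HHH^*(C,k)$ to
$\End^*_{\CC}(k)$. By \eqref{eq:central}, the classes from $C$ commute in
the graded sense with all maps of $\bD(G)$, and therefore with all
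fractions. So we have a homomorphism of graded algebras
\[
\Phi: \ \Tate^*(H,k) \otimes \HHH^*(C,k) \ \longrightarrow \
\End^*_{\CC}(k), \qquad \alpha \otimes c \ \mapsto \ \alpha c,
\]
where the tensor product is multiplied with the usual sign rule.

\begin{thm} \label{thm:graded}
The homomorphism $\Phi$ is an isomorphism.
\end{thm}

\begin{proof}
Fix a homogeneous basis $\{c_j\}$ of $\HHH^*(C,k)$. If $s: k \to X$ is a
map in $\bD(H)$ with perfect cone, and the $a_j$ are in $\Hom^*_H(k,X)$,
almost all zero, then by definition
\begin{equation} \label{eq:phi}
\Phi\Big(\sum_j s^{-1}a_j \otimes c_j\Big) \ = \ s^{-1} \sum_j a_j c_j.
\end{equation}

We first prove surjectivity. A homogeneous element of $\End^*_{\CC}(k)$
is a fraction $t^{-1}g$, where $t$ lies in a triangle
\[
N \xrightarrow{\ f \ } k \xrightarrow{\ t \ } Y \longrightarrow N[1]
\]
with $N$ torsion. Factor $f$ through $u: P \to k$ as in
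Lemma \ref{lem:factor}, and let $s: k \to X$ be the map to the cone of
$u$ in $\bD(H)$. The cone of $s$ is the perfect complex $P[1]$. Since
$sf = 0$, we have $s = vt$ for some $v: Y \to X$. Then
$t^{-1}g = s^{-1}(vg)$ in $\CC$. By \eqref{eq:kunneth}, $vg$ has the form
$\sum a_j c_j$, so $t^{-1}g$ is in the image by \eqref{eq:phi}.

Now take a homogeneous element of the kernel. Using a common denominator,
write it as $\sum s^{-1}a_j \otimes c_j$ with $s: k \to X$ as in
\eqref{eq:phi}. Then $g = \sum a_j c_j$ is zero in $\CC$, so it factors
through a torsion complex. By Lemma \ref{lem:factor}, $g = ug'$ for some
$u: P \to X$ in $\bD(H)$ with $P$ perfect and some $g'$ in
$\Hom^*_G(k,P)$. By \eqref{eq:kunneth} for $P$, we can write
$g' = \sum b_j c_j$ with $b_j$ in $\Hom^*_H(k,P)$. By \eqref{eq:kunneth}
for $X$, it follows that $a_j = ub_j$ for every $j$. So each $a_j$
factors through a perfect $kH$-complex, and $s^{-1}a_j = 0$ in
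$\Tate^*(H,k)$.
\end{proof}

The main theorem is the degree zero part of this statement.

\begin{thm} \label{thm:main}
Suppose that $H$ is any finite group scheme over $k$ and that
$kC \cong k[Z]/(Z^p)$. There is an isomorphism of vector spaces
\[
\psi: \ \Tate^{\leq 0}(H,k) \ \longrightarrow \ \End_{\CC}(k)
\]
such that $\psi(1) = 1$ and, for homogeneous $\alpha$ and $\beta$,
\[
\psi(\alpha)\psi(\beta) \ = \
\begin{cases}
0 & \text{ if $p$, $\deg \alpha$ and $\deg \beta$ are all odd,} \\
\psi(\alpha\beta) & \text{ otherwise.}
\end{cases}
\]
In particular, we have the following.
\begin{enumerate}
\item If $p=2$, then $\psi$ is an isomorphism of rings.
\item If $p$ is odd and any two classes of odd degree in
$\Tate^{\leq 0}(H,k)$ have product zero, then $\psi$ is an isomorphism of
rings. If some such product is nonzero, then the two rings are not
isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
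For $p=2$, we have $\HHH^*(C,k) = k[x]$ with $x$ in degree one, and we
set $c_n = x^n$. For $p$ odd, $\HHH^*(C,k) = \Lambda(x) \otimes k[y]$
with $x$ and $y$ in degrees one and two, and we set $c_{2i} = y^i$ and
$c_{2i+1} = xy^i$. In both cases $c_n$ spans $\HHH^n(C,k)$. Define
\[
\psi(\alpha) \ = \ \Phi(\alpha \otimes c_n) \qquad \text{ for }
\alpha \in \Tate^{-n}(H,k), \quad n \geq 0.
\]
This is bijective by Theorem \ref{thm:graded}. For $\alpha$ and $\beta$
of degrees $-m$ and $-n$,
\[
\psi(\alpha)\psi(\beta) \ = \ (-1)^{mn}\, \Phi(\alpha\beta \otimes c_m c_n).
\]
If $p$, $m$ and $n$ are all odd, then $c_m c_n = 0$. Otherwise
$c_m c_n = c_{m+n}$ and $(-1)^{mn} = 1$ in $k$. This proves the formula,
and with it everything but the last sentence of (2).

For that, note that the formula makes $\End_{\CC}(k)$ commutative. If $p$
is odd and $\alpha\beta \neq 0$ for classes of odd degree, then
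$\beta\alpha = -\alpha\beta \neq \alpha\beta$, so $\Tate^{\leq 0}(H,k)$
is not commutative.
\end{proof}

We conclude with two families of examples and a remark about odd primes.
The families include the finite groups considered at the end of
\cite{C1}, namely those with periodic cohomology and the elementary
abelian $p$-groups of rank at least two.

\begin{prop} \label{prop:examples}
Suppose that $H$ is a finite group and that $kC \cong k[Z]/(Z^p)$. For
every $p$, the map $\psi$ is an isomorphism of rings in each of the
following cases.
\begin{enumerate}
\item $H$ has periodic cohomology.
\item $\HHH^*(H,k)$ has a regular sequence of length two.
\end{enumerate}
In case {\rm (2)}, $\End_{\CC}(k)$ is local, and its maximal ideal has
square zero and is not finitely generated.
\end{prop}

\begin{proof}
In case (1) we may assume that $p$ is odd, so that a Sylow $p$-subgroup
of $H$ is cyclic. Restriction to it is injective on Tate cohomology, and
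for a cyclic $p$-group any two classes of odd degree have product zero.

In case (2), all products of two classes of negative degree vanish, by a
theorem of Benson and Carlson \cite[Theorem 3.1]{BC}. So $\psi$ is
multiplicative, and $\End_{\CC}(k) \cong k \oplus J$ with
$J = \Tate^{<0}(H,k)$ and $J^2 = 0$. Any generating set of the ideal $J$
spans it over $k$, and $J$ has infinite dimension because
$\Tate^{-n-1}(H,k)$ is dual to $\HHH^n(H,k)$ for $n > 0$.
\end{proof}

\begin{rem} \label{rem:odd}
By Theorem \ref{thm:main}, the unqualified ring isomorphism
\eqref{eq:carlson} for odd $p$ is equivalent to a statement about $H$
alone, namely that two Tate classes of odd negative degree always have
product zero. We have neither a proof of that statement nor a
counterexample, and the argument in \cite{C1} does not supply a proof.
There a class is lifted to a chain map of the augmented resolution, which
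is turned into an endomorphism of the idempotent module by
\cite[Lemma 3.1(1)]{C1}. That lemma is for chain maps of even degree. For
odd $p$, the terms of the resolution occur in the module with
multiplicities alternating between $p-1$ and $1$, so a chain map of odd
degree does not act term by term. For $p=2$ the two multiplicities
coincide and the difficulty does not arise. The multiplication in
$\End_{\CC}(k)$ is given by Theorem \ref{thm:main} in all cases, however
the question about odd products is answered.
\end{rem}


\begin{thebibliography}{BIK}

\bibitem[BC]{BC} D. J. Benson and J. F. Carlson,
\emph{Products in negative cohomology},
J. Pure Appl. Algebra \textbf{82} (1992), 107--129.

\bibitem[BIK]{BIK} D. J. Benson, S. B. Iyengar and H. Krause,
\emph{Local cohomology and support for triangulated categories},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--619.

\bibitem[C1]{C1} J. F. Carlson,
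\emph{Negative cohomology and the endomorphism ring of the trivial module},
arXiv:2007.07305.

\bibitem[C2]{C2} J. F. Carlson,
\emph{The endomorphism ring of the trivial module in a localized category},
arXiv:2210.01424.

\bibitem[C3]{C3} J. F. Carlson,
\emph{Idempotent modules, locus of compactness and local supports},
arXiv:2210.01842.

\bibitem[FP]{FP} E. M. Friedlander and J. Pevtsova,
\emph{$\Pi$-supports for modules for finite group schemes},
Duke Math. J. \textbf{139} (2007), 317--368.

\bibitem[FS]{FS} E. M. Friedlander and A. Suslin,
\emph{Cohomology of finite group schemes over a field},
Invent. Math. \textbf{127} (1997), 209--270.

\bibitem[Gr]{Gr} J. P. C. Greenlees,
\emph{Commutative algebra in group cohomology},
J. Pure Appl. Algebra \textbf{98} (1995), 151--162.

\bibitem[N]{N} A. Neeman,
\emph{Triangulated Categories},
Annals of Mathematics Studies 148, Princeton University Press, 2001.

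\bibitem[R1]{R1} J. Rickard,
\emph{Derived categories and stable equivalence},
J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

\bibitem[R2]{R2} J. Rickard,
\emph{Idempotent modules in the stable category},
J. London Math. Soc. (2) \textbf{56} (1997), 149--170.

\end{thebibliography}

\end{document}
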